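\documentclass[leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\gp}{\gamma_+}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\psd}{\mathcal{S}_+}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Sone}{\Sigma_1^n}

\title{An elementary counterexample to the Feichtinger--Heil--Larson factorization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

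\begin{document}
\maketitle

\begin{abstract}
The Feichtinger--Heil--Larson problem is to decide if a positive-semidefinite matrix with absolutely summable entries is necessarily of the form $\sum_k f_kf_k^*$ with $\sum_k\norm{f_k}_1^2<\infty$. Balan and Jiang showed that it need not be, by combining duality with a random matrix theorem of Bandeira, Mixon, and Steinerberger. We give a one-page proof that uses only H\"older's inequality and the fourth moment of a sum of signs. The counterexample is explicit: it is a weighted direct sum of the Gram matrices of the cubes $\set{-1,1}^d$. In finite dimensions, the same method and a counting argument recover the $c\sqrt n$ lower bound of Bandeira, Mixon, and Steinerberger.
\end{abstract}

\section{Introduction}

This paper concerns a question that originates with Feichtinger and owes its present form to Heil and Larson \cite{HL} and to \cite{BOP,BORWZ}.

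\begin{problem}[Feichtinger--Heil--Larson]\label{prob:FHL}
Suppose that the entries of a positive-semidefinite operator $A$ on $\ell_2$ satisfy
\begin{equation*}
    \norm{A}_{1,1}:=\sum_{i,j}|A(i,j)|<\infty .
\end{equation*}
Must there be vectors $f_1,f_2,\ldots\in\ell_1$ with
\begin{equation*}
    A=\sum_k f_kf_k^*
    \quad\text{and}\quad
    \sum_k\norm{f_k}_1^2<\infty\,?
\end{equation*}
\end{problem}

Balan, Okoudjou, and Poria \cite{BOP} proved that the $f_k$ cannot always be taken from the spectral decomposition. Balan and Jiang \cite[Theorem 5.5]{BJ} proved that for some $A$ no choice of $f_k$ works. They approached the question through $n\times n$ positive-semidefinite matrices $A$ and the cost
\begin{equation*}
    \gp(A):=\inf\set{\sum_{k=1}^N\norm{x_k}_1^2 : N\in\mathbb{N},\ A=\sum_{k=1}^Nx_kx_k^*}.
\end{equation*}

\begin{problem}[Balan--Jiang]\label{prob:matrix}
Let $C_n$ be the least constant such that $\gp(A)\leq C_n\norm{A}_{1,1}$ for every $n\times n$ positive-semidefinite $A$. Is the sequence $(C_n)$ bounded?
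\end{problem}

Bandeira, Mixon, and Steinerberger \cite{BMS} established that
\begin{equation}\label{eq:BMS}
    C_n\geq c\sqrt n
\end{equation}
for an absolute constant $c>0$. They test a dual formula for $C_n$, due to Balan and Jiang, on a shifted random sign matrix. The analysis uses the Bai--Yin theorem, a simultaneous norm bound for all principal submatrices of small proportional size, and a splitting of each vector into large and small coordinates. The counterexample in \cite{BJ}, which is the only earlier one known to us, is assembled from \eqref{eq:BMS}. It is not explicit; see \cite[Remark 5.6]{BJ}.

\subsection{Main results and organization}

Our main result, Theorem \ref{thm:main}, answers Problem \ref{prob:FHL} with the block-diagonal matrix whose $d$-th block, $d=1,2,\ldots$, is
\begin{equation}\label{eq:blocks}
    \left(\frac{s_1t_1+\cdots+s_dt_d}{d^2\,4^d}\right)_{s,t\in\set{-1,1}^d}.
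\end{equation}

In Section \ref{sect:projections}, we estimate the two norms of an orthogonal projection. An $n\times n$ projection of rank $r$ has entrywise norm at most $n\sqrt r$. However, its decompositions can only use vectors from its range, and if all those vectors are spread out, the cost is of order $nr$. The blocks \eqref{eq:blocks} are multiples of such projections.

In Section \ref{sect:infinite}, we sum over the blocks, as in \cite{BJ}. This completes the proof, which involves neither duality nor random matrices.

Section \ref{sect:finite} is not needed for Problem \ref{prob:FHL}. There we derive \eqref{eq:BMS} from the same estimate on projections (Theorem \ref{thm:sqrt}), and we record a short proof of the duality formulas of \cite{BJ} (Theorem \ref{thm:duality}).

The ingredients are classical, and our contribution is their application to these problems. Lemma \ref{lem:Khintchine} is Khintchine's inequality with Littlewood's proof (see \cite[Chapter 1]{DJT}). The projections behind \eqref{eq:blocks} are familiar from the proof that the span of the Rademacher functions is uncomplemented in $L_1$. Bounding the cost of every decomposition by a minimum over the range is a standard device in quantum information; it is used for the entanglement of formation in \cite{HLW} and for the coherence of formation in \cite{SZP}. In that language, when $\tr(A)=1$, the quantities $\norm{A}_{1,1}-1$ and $\gp(A)-1$ are the $\ell_1$ coherence and its convex roof, which Xu \cite{Xu} showed can differ for complex $3\times3$ matrices.

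\subsection*{Notations}

\paragraph{Vectors} The scalar field $\F$ may be $\R$ or $\CC$. The norms $\norm{\cdot}_p$ and the inner product $\ip{\cdot,\cdot}$ refer to counting measure on the index set.

\paragraph{Matrices} As in \cite{BJ}, $\sym^n$ and $\psd^n$ stand for the self-adjoint and the positive-semidefinite $n\times n$ matrices. The matrix $xx^*$ has entries $x(i)\overline{x(j)}$. Series of matrices are only required to converge entrywise, which covers convergence in the weak, strong, and norm topologies.

\section{The norms of a projection}\label{sect:projections}

\subsection{Basic estimates}

\begin{lemma}\label{lem:projection}
Let $P$ be the orthogonal projection onto an $r$-dimensional subspace $V\subset\F^n$.
\begin{enumerate}[(A)]
    \item $\norm{P}_{1,1}\leq n\sqrt r$.
    \item Let $\kappa>0$, and suppose that $\norm{x}_1^2\geq\kappa n\norm{x}_2^2$ for all $x\in V$. Then every finite or countable decomposition $P=\sum_kx_kx_k^*$ satisfies $\sum_k\norm{x_k}_1^2\geq\kappa nr$.
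\end{enumerate}
\end{lemma}

\begin{proof}
For (A), apply the Cauchy--Schwarz inequality to the $n^2$ entries of $P$, noting that $\sum_{i,j}|P(i,j)|^2=\tr(P^2)=r$.

For (B), every $w\perp V$ satisfies $\sum_k|\ip{x_k,w}|^2=\ip{Pw,w}=0$. Hence each $x_k$ lies in $V$, and
\begin{equation*}
    \sum_k\norm{x_k}_1^2\geq\kappa n\sum_k\norm{x_k}_2^2=\kappa n\,\tr(P)=\kappa nr. \qedhere
\end{equation*}
\end{proof}

\subsection{A special case}

Index the coordinates of $\F^{2^d}$ by the cube $\Omega_d:=\set{-1,1}^d$, and let $V_d$ be the subspace of linear functions $x(s)=\sum_{i=1}^da_is_i$ with $a_i\in\F$. The $d$ functions $s\mapsto2^{-d/2}s_i$ form an orthonormal basis of $V_d$. The orthogonal projection $P_d$ onto $V_d$ therefore has rank $d$ and entries
\begin{equation*}
    P_d(s,t)=2^{-d}(s_1t_1+\cdots+s_dt_d).
\end{equation*}

\begin{lemma}[Khintchine's inequality]\label{lem:Khintchine}
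$\norm{x}_1^2\geq\frac13\,2^d\norm{x}_2^2$ for all $x\in V_d$.
\end{lemma}

\begin{proof}
Write $\E$ for the average over $\Omega_d$, so that $\E|x|^2=\sum_i|a_i|^2$. The average of $s_is_js_ks_l$ is $1$ if the four indices are equal in pairs, and $0$ otherwise. Since there are three pairings,
\begin{equation*}
    \E|x|^4=\sum_{i,j,k,l}a_i\overline{a_j}a_k\overline{a_l}\,\E(s_is_js_ks_l)
    \leq3\sum_{i,j}|a_i|^2|a_j|^2=3(\E|x|^2)^2 .
\end{equation*}
H\"older's inequality, applied to $|x|^2=|x|^{2/3}|x|^{4/3}$, now gives
\begin{equation*}
    (\E|x|^2)^3\leq(\E|x|)^2\,\E|x|^4\leq3(\E|x|)^2(\E|x|^2)^2 .
\end{equation*}
Thus $\E|x|^2\leq3(\E|x|)^2$, that is, $2^{-d}\norm{x}_2^2\leq3\cdot4^{-d}\norm{x}_1^2$.
\end{proof}

\section{The infinite-dimensional problem}\label{sect:infinite}

Identify $\mathbb{N}$ with the disjoint union of the cubes $\Omega_1,\Omega_2,\ldots$. The matrix with blocks \eqref{eq:blocks} is then
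\begin{equation}\label{eq:A}
    A:=\bigoplus_{d=1}^\infty\frac{1}{d^2\,2^d}\,P_d .
\end{equation}

\begin{theorem}\label{thm:main}
The matrix $A$ in \eqref{eq:A} has the following properties.
\begin{enumerate}[(A)]
    \item $A$ is a bounded positive-semidefinite operator on $\ell_2$, and $\norm{A}_{1,1}<\infty$.
    \item If $(f_k)\subset\ell_1$ and $A=\sum_kf_kf_k^*$, then $\sum_k\norm{f_k}_1^2=\infty$.
\end{enumerate}
In particular, Problem \ref{prob:FHL} has a negative answer over both $\R$ and $\CC$.
\end{theorem}

\begin{proof}
For (A), every block is positive-semidefinite and has operator norm at most $1$, so the same holds for $A$. By Lemma \ref{lem:projection}(A),
\begin{equation*}
    \norm{A}_{1,1}\leq\sum_{d=1}^\infty\frac{2^d\sqrt d}{d^2\,2^d}=\sum_{d=1}^\infty d^{-3/2}<\infty .
\end{equation*}

For (B), let $f_{k,d}$ be the restriction of $f_k$ to $\Omega_d$. Comparing the $d$-th diagonal blocks gives $P_d=d^22^d\sum_kf_{k,d}f_{k,d}^*$. By Lemma \ref{lem:Khintchine}, we may apply Lemma \ref{lem:projection}(B) with $n=2^d$, $r=d$, and $\kappa=1/3$, which yields
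\begin{equation*}
    \sum_k\norm{f_{k,d}}_1^2\geq\frac{1}{d^2\,2^d}\cdot\frac{2^dd}{3}=\frac1{3d}.
\end{equation*}
Since $\norm{f_k}_1=\sum_d\norm{f_{k,d}}_1$, we conclude that
\begin{equation*}
    \sum_k\norm{f_k}_1^2\geq\sum_{d=1}^\infty\sum_k\norm{f_{k,d}}_1^2\geq\sum_{d=1}^\infty\frac1{3d}=\infty. \qedhere
\end{equation*}
\end{proof}

\section{The finite-dimensional problem}\label{sect:finite}

\subsection{A lower bound for $C_n$}

The projections $P_d$ give $C_{2^d}\geq\sqrt d/3$, which already settles Problem \ref{prob:matrix}. To reach the rate in \eqref{eq:BMS}, it suffices to use a projection of larger rank.

\begin{theorem}\label{thm:sqrt}
For every $n\geq2$, there is an orthogonal projection $P\in\psd^n$ of rank $\lfloor n/2\rfloor$, with real entries, such that
\begin{equation*}
    \gp(P)\geq\frac{\sqrt n}{30000}\,\norm{P}_{1,1}.
\end{equation*}
\end{theorem}

The role of Khintchine's inequality passes to the following lemma, which is a form of Kashin's theorem \cite{Kashin}; see also \cite{FLM}. We include a full proof. It is a lattice-point version of the usual covering and volume arguments (compare \cite{Szarek}), and the constant is not optimized.

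\begin{lemma}\label{lem:Kashin}
For every $n\geq2$, there is a subspace $V\subset\R^n$ of dimension $r=\lfloor n/2\rfloor$ such that $\sqrt n\norm{x}_2\leq129\norm{x}_1$ for all $x\in V$.
\end{lemma}

\begin{proof}
Let $Z:=\set{z\in\Z^n:\norm{z}_1\leq n}$. Counting the signs and the absolute values of the coordinates separately, we get $|Z|\leq2^n\binom{2n}{n}<8^n$.

Let $V$ be a uniformly random $r$-dimensional subspace, and let $Q$ be the orthogonal projection onto $V^\perp$. Fix $z\neq0$. By rotation invariance, $\norm{Qz}_2^2/\norm{z}_2^2$ has the law of $Y/(X+Y)$, where $X=\sum_{i\leq r}g_i^2$, $Y=\sum_{i>r}g_i^2$, and $g_1,\ldots,g_n$ are independent standard Gaussians. Put $M:=128^2-1$. Markov's inequality and the identity $\E e^{tg_i^2}=(1-2t)^{-1/2}$, valid for $t<1/2$, give
\begin{equation*}
\begin{split}
    \mathbb{P}\big(\norm{z}_2>128\norm{Qz}_2\big)
    &=\mathbb{P}(X>MY)\leq\E e^{(X-MY)/4}\\
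    &=2^{r/2}(1+M/2)^{-(n-r)/2}
    \leq2^{n/4}\,(2^{13})^{-n/4}=8^{-n}.
\end{split}
\end{equation*}
By the union bound, we can fix $V$ so that $\norm{z}_2\leq128\norm{Qz}_2$ for all $z\in Z$.

Now take a nonzero $x\in V$, scaled so that $\norm{x}_1=n$. Rounding each coordinate toward zero produces $z\in Z$ with $\norm{x-z}_2\leq\sqrt n$. Since $Qx=0$,
\begin{equation*}
    \norm{x}_2\leq\norm{x-z}_2+\norm{z}_2\leq\norm{x-z}_2+128\norm{Q(z-x)}_2\leq129\sqrt n=\frac{129}{\sqrt n}\norm{x}_1. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
Let $P$ be the real matrix of the orthogonal projection onto the subspace $V$ of Lemma \ref{lem:Kashin}. Over $\CC$, its range is $V+\mathrm{i}V$. For $u,v\in V$, the triangle inequality for the planar vectors $(|u(j)|,|v(j)|)$ shows that
\begin{equation*}
    \norm{u+\mathrm{i}v}_1^2\geq\norm{u}_1^2+\norm{v}_1^2\geq129^{-2}\,n\,\norm{u+\mathrm{i}v}_2^2 .
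\end{equation*}
Over either field, Lemma \ref{lem:projection} therefore gives $\gp(P)/\norm{P}_{1,1}\geq129^{-2}\sqrt r$. Finally, $r\geq n/3$ and $129^2\sqrt3<30000$.
\end{proof}

\begin{remark}
Over $\CC$, polynomial growth can be had explicitly from the standard $\Lambda(4)$ argument (compare \cite{Rudin}). Let $p$ be an odd prime and $n=p^2$. Let $P$ project onto the span of the $p$ characters $(u,v)\mapsto e^{2\pi\mathrm{i}(ju+j^2v)/p}$ of $(\Z/p\Z)^2$, where $0\leq j<p$. The residues of $j+k$ and $j^2+k^2$ determine the unordered pair $\set{j,k}$, so the proof of Lemma \ref{lem:Khintchine} applies with two pairings in place of three. Lemma \ref{lem:projection}, with $r=p$ and $\kappa=1/2$, then gives $\gp(P)\geq\frac12n^{1/4}\norm{P}_{1,1}$. We have no explicit matrices that attain the rate $\sqrt n$, and we do not narrow the range $c\sqrt n\leq C_n\leq n$ stated in \cite{BMS}.
\end{remark}

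\subsection{Duality}

None of the preceding proofs uses the duality theory of \cite{BJ}. For completeness, we note that it follows from the standard bipolar argument in the finite-dimensional space $\sym^n$. Let $\Sone:=\set{x\in\F^n:\norm{x}_1=1}$, and for $T\in\sym^n$ put
\begin{equation*}
    \rho_1(T):=\max_{\norm{x}_1\leq1}\ip{Tx,x},
    \qquad
    \pi_+(T):=\max_{A\in\psd^n,\ \norm{A}_{1,1}\leq1}\tr(AT).
\end{equation*}

\begin{theorem}[{\cite[Theorems 3.1, 3.2, and 3.7]{BJ}}]\label{thm:duality}
Let $\mu$ range over the finite positive Borel measures on $\Sone$, and let $T$ range over $\sym^n$.
\begin{enumerate}[(A)]
    \item For every $A\in\psd^n$,
    \begin{equation*}
        \gp(A)=\min\set{\mu(\Sone):A=\int xx^*\,d\mu(x)}=\sup\set{\tr(AT):\rho_1(T)\leq1}.
    \end{equation*}
    \item $C_n=\sup\set{\pi_+(T)/\rho_1(T):\rho_1(T)>0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
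Part (A) is clear for $A=0$. Otherwise $0<\tr(A)\leq\gp(A)<\infty$, and it suffices to show that the following are equivalent for each $t>0$:
\begin{enumerate}[(i)]
    \item $A$ is a finite sum $\sum_kx_kx_k^*$ with $\sum_k\norm{x_k}_1^2\leq t$;
    \item $A=\int xx^*\,d\mu(x)$ for some $\mu$ with $\mu(\Sone)\leq t$;
    \item $\tr(AT)\leq t$ whenever $\rho_1(T)\leq1$.
\end{enumerate}
To pass from (i) to (ii), place mass $\norm{x_k}_1^2$ at $x_k/\norm{x_k}_1$ for each $x_k\neq0$. To pass from (ii) to (iii), integrate $\ip{Tx,x}\leq1$. Now assume (iii), and let $K$ be the convex hull of $\set{xx^*:\norm{x}_1\leq1}$. It is compact and contains $0$. If $A/t\notin K$, a separating hyperplane gives $T$ with $\tr(BT)\leq1<\tr(AT)/t$ for all $B\in K$, contrary to (iii). Hence $A/t$ is a convex combination $\sum_k\lambda_ky_ky_k^*$ with $\norm{y_k}_1\leq1$, and (i) holds with $x_k=\sqrt{t\lambda_k}\,y_k$.

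For (B), take the supremum in (A) over $\norm{A}_{1,1}\leq1$ to get $C_n=\sup\set{\pi_+(T):\rho_1(T)\leq1}$. If $\rho_1(T)=0$, then $T$ is negative-semidefinite and $\pi_+(T)=0$. The claim follows by rescaling every other $T$ so that $\rho_1(T)=1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ}
R.~Balan and F.~Jiang.
Factorization of positive-semidefinite operators with absolutely summable entries.
arXiv:2409.20372.

\bibitem{BOP}
R.~Balan, K.~A. Okoudjou, and A.~Poria.
On a problem by Hans Feichtinger.
\emph{Operators and Matrices}, 12(3):881--891, 2018.

\bibitem{BORWZ}
R.~Balan, K.~A. Okoudjou, M.~Rawson, Y.~Wang, and R.~Zhang.
Optimal $\ell^1$ rank one matrix decomposition.
In \emph{Harmonic Analysis and Applications}, pages 21--41. Springer, 2021.

\bibitem{BMS}
A.~S. Bandeira, D.~G. Mixon, and S.~Steinerberger.
A lower bound for the Balan--Jiang matrix problem.
\emph{Applied and Computational Harmonic Analysis}, 73:101696, 2024.

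\bibitem{DJT}
J.~Diestel, H.~Jarchow, and A.~Tonge.
\emph{Absolutely Summing Operators}.
Cambridge University Press, 1995.

\bibitem{FLM}
T.~Figiel, J.~Lindenstrauss, and V.~D. Milman.
The dimension of almost spherical sections of convex bodies.
\emph{Acta Mathematica}, 139:53--94, 1977.

\bibitem{HLW}
P.~Hayden, D.~W. Leung, and A.~Winter.
Aspects of generic entanglement.
\emph{Communications in Mathematical Physics}, 265:95--117, 2006.

\bibitem{HL}
C.~Heil and D.~Larson.
Operator theory and modulation spaces.
In \emph{Frames and Operator Theory in Analysis and Signal Processing}, Contemporary Mathematics 451. American Mathematical Society, 2008.

\bibitem{Kashin}
B.~S. Kashin.
Diameters of some finite-dimensional sets and classes of smooth functions.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 41:334--351, 1977.

\bibitem{Rudin}
W.~Rudin.
Trigonometric series with gaps.
\emph{Journal of Mathematics and Mechanics}, 9:203--227, 1960.

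\bibitem{SZP}
U.~Singh, L.~Zhang, and A.~K. Pati.
Average coherence and its typicality for random pure states.
arXiv:1509.08939.

\bibitem{Szarek}
S.~J. Szarek.
On Kashin's almost Euclidean orthogonal decomposition of $\ell^1_n$.
\emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.}, 26:691--694, 1978.

\bibitem{Xu}
J.~Xu.
$l_1$ norm of coherence is not equal to its convex roof quantifier.
arXiv:2110.10891.

\end{thebibliography}

\end{document}
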